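\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{A short proof of the nearly tight bound for rainbow clique subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Kuang and Wang [arXiv:2602.08390] states that average degree $Ct^2\log n\,(\log\log n)^6$ forces a rainbow subdivision of $K_t$, with paths of length $O(\log n\log\log n)$, in every properly edge-colored graph on $n$ vertices. We give a short, self-contained proof, which also lowers the exponent $6$ to $1$. For constant $t$, this matches the bound of Alon, Buci\'c, Sauermann, Zakharov and Zamir [\emph{Proc. Lond. Math. Soc.} \textbf{130} (2025), e70044] for rainbow cycles. The proof samples vertices and colors together and counts pivotal elements. It uses only Hall's theorem and the inequalities of Markov and Chebyshev.
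\end{abstract}

\section{Introduction}\label{s1}
Tur\'an-type problems ask how many edges force a graph to contain a given structure. Keevash, Mubayi, Sudakov and Verstra\"ete~\cite{KMSV} developed a colored version of this theory. The host graph carries a \emph{proper} edge-coloring, meaning that each color class is a matching, and the structure must be \emph{rainbow}, meaning that no two of its edges share a color. This paper concerns rainbow subdivisions of cliques. We begin with the simplest case, that of cycles.

\subsection{Rainbow cycles}
The hypercube, with edges colored by direction, has $n$ vertices, degree $\log_2 n$ and no rainbow cycle. This suggests the following question.

\begin{problem}[\cite{KMSV}]\label{p:cycle}
Does average degree $C\log n$ force a rainbow cycle in a properly edge-colored graph on $n$ vertices, for some constant $C$?
\end{problem}

After work of Das, Lee and Sudakov~\cite{DLS}, Janzer~\cite{Janzer} and Tomon~\cite{Tomon}, the bound $O(\log^2 n)$ was reached by Janzer and Sudakov~\cite{JS} and by Kim, Lee, Liu and Tran~\cite{KLLT}. Alon, Buci\'c, Sauermann, Zakharov and Zamir~\cite{ABSZZ} then proved that $O(\log n\log\log n)$ suffices. Lin~\cite{Lin} recently found a short proof of their theorem through the Margulis--Russo formula, and extended it to edges that carry several colors.

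\subsection{Rainbow subdivisions}
We write $TK_t$ for any graph formed by $t$ \emph{branch vertices} and internally disjoint paths joining all pairs of them. Mader~\cite{Mader} proved that large constant average degree forces a $TK_t$, and the correct order $t^2$ is due to Bollob\'as and Thomason~\cite{BT} and to Koml\'os and Szemer\'edi~\cite{KS}. Jiang, Methuku and Yepremyan asked for the rainbow counterpart.

\begin{problem}[\cite{JMY}]\label{p:sub}
For fixed $t\ge3$, which power of $\log n$ is needed in the average degree to force a rainbow $TK_t$ in a properly edge-colored graph on $n$ vertices?
\end{problem}

Jiang, Letzter, Methuku and Yepremyan~\cite{JLMY} showed that some constant power is enough. Tomon~\cite{Tomon} obtained the exponent $6+o(1)$, and Wang~\cite{Wang} obtained $2+o(1)$. The exponent $1+o(1)$ is given by the main theorem of Kuang and Wang~\cite{KW}: average degree $Ct^2\log n\,(\log\log n)^6$ forces a rainbow $TK_t$ whose paths have length $O(\log n\log\log n)$, where $t$ may depend on $n$. Their argument fixes the paths one at a time, and finds each new path by combining a sprinkling process with the thinning process of~\cite{ABSZZ}. We give a short proof of the following stronger statement, in which logarithms are to base $2$.

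\begin{theorem}\label{main}
Let $n\ge4$ and $t\ge2$. Every properly edge-colored graph $G$ on $n$ vertices with
\[
d(G)\ge 2\cdot10^4\cdot t^2\log n\log\log n
\]
contains a rainbow $TK_t$ in which each of the $\binom t2$ paths has length at most $16\log n\log\log n$.
\end{theorem}

Theorem~\ref{main} contains the theorem of~\cite{KW} for all $t$, including the bound on each path. The case $t=3$ gives the theorem of~\cite{ABSZZ}, so removing the remaining factor $\log\log n$ would settle Problem~\ref{p:cycle}.

\subsection{Applications}
The proof works for any prescribed pattern of paths.

\begin{corollary}\label{c:general}
Let $F$ be a graph with $m\ge1$ edges and no isolated vertices. Every properly edge-colored graph on $n\ge4$ vertices with average degree at least $4\cdot10^4\,m\log n\log\log n$ contains a rainbow subdivision of $F$ with paths of length at most $16\log n\log\log n$.
\end{corollary}

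We also obtain the bound of~\cite{ABSZZ} for dissociated subsets of sets with small doubling, together with a bound on the length of the relation.

\begin{corollary}\label{c:group}
Let $X$ be a finite subset of a group with $|X|\ge2$ and $|X\cdot X|\le K|X|$, and put $n=|X|+|X\cdot X|$. Every $S\subseteq X$ with $|S|\ge2\cdot10^5K\log n\log\log n$ contains distinct elements $s_1,\dots,s_{2\ell}$ such that $s_1s_2^{-1}\cdots s_{2\ell-1}s_{2\ell}^{-1}=1$ and $4\le2\ell\le48\log n\log\log n$.
\end{corollary}

\noindent\textbf{Notation.} Graphs are finite and simple, and all logarithms are to base $2$. We write $d(G)$ for the average degree of $G$, $e(S)$ for the number of edges inside a vertex set $S$, and $\gamma(uv)$ for the color of an edge $uv$. An \emph{arc} is an oriented edge, directed from its \emph{tail} to its \emph{head}. Orientations serve only for counting, and paths may use any edges of $G$ in either direction. A family of sets is \emph{increasing} if it is closed under taking supersets.

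\section{Proof overview}\label{s2}
We first find an oriented expander $(B,V)$ in $G$ (see Definition~\ref{d:exp}). The set $B$ holds the branch vertices, and $V$ holds the interiors of the paths. The theorem then reduces to the following lemma.

\begin{lemma}\label{l:link}
Let $G$ be a properly edge-colored graph on $n\ge4$ vertices, and let $m\ge1$. Put $h=\log\log n$ and $\alpha=10^4mh$, and let $(B,V)$ be an $(\alpha,D)$-expander in $G$. For $1\le i\le m$, let $x_i\ne y_i$ be vertices of $B$. Then there are paths $P_1,\dots,P_m$ such that $P_i$ joins $x_i$ to $y_i$ and has length at most $8Dh/\alpha$, the interiors of the paths are disjoint subsets of $V$, and no color occurs twice on the paths.
\end{lemma}

We cannot afford to fix the earlier paths and delete their colors. A set $S$ of linear size is only guaranteed about $\alpha|S|$ boundary edges, one color may account for $|S|$ of them, and one path may have more than $\alpha$ colors. So we never fix a path. We take one random set $A$ of \emph{vertices and colors}, of constant density, and bound the probability that $A$ supports the first $i-1$ paths but not the first $i$. Let $U_\ell(A)$ be the set of vertices that the $i$th path can reach in at most $\ell$ steps, for \emph{some} choice of the earlier paths within $A$.

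\medskip\noindent\textbf{STEP 1. THE END EDGES.} Chebyshev's inequality shows that $U_1(A)$ usually contains a constant fraction of the out-neighbors of $x_i$. It also lets us reach $y_i$ once $U_\ell(A)$ is nearly all of $V$.

\medskip\noindent\textbf{STEP 2. DOUBLING.} If $U_\ell(A)$ fails to grow, then expansion gives many edges $uv$ with $u\in U_\ell(A)$ and $v\notin U_{\ell+1}(A)$. Each such edge can be unblocked by changing $A$ only on $\{u,v,\gamma(uv)\}$. But when elements are added to $A$ one by one, each vertex enters $U_\ell(A)$ at most once, so few of these changes can occur. Hence failure is unlikely.

\medskip
Several ingredients come from earlier work. Passing to a subgraph that is extremal for $d(H)/\log|V(H)|$ follows~\cite{Tomon,Wang,ABSZZ}, in the spirit of~\cite{KS}, and orienting it with prescribed out-degrees is classical~\cite{Hakimi}. The observation that a boundary edge makes its color matter, either when added or when removed, is from~\cite{ABSZZ}. Closest to Step~2 is the work of Lin~\cite{Lin}, who bounds the boundary of the rainbow-reachable set by a sum of influences, also when an edge has several colors. That argument finds one cycle and does not control its length. What is new here is to sample the vertices as well, to leave the earlier paths free, and to count blocked edges between consecutive radii. These give vertex-disjointness, color-disjointness and the length bound in a single count.

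\section{Oriented expanders}\label{s3}
\begin{definition}\label{d:exp}
Let $D\ge\alpha>0$, where $D$ is an integer. An \emph{$(\alpha,D)$-expander} in $G$ is a pair $(B,V)$ of disjoint vertex sets, together with an orientation of some edges of $G$, such that the following hold.
\begin{itemize}
\item[(E1)] Every vertex of $B\cup V$ is the tail of exactly $D$ arcs, and their heads lie in $V$.
\item[(E2)] If $j\ge1$ and $S\subseteq V$ satisfies $|S|\le2^{-j}|V|$, then at least $\alpha j|S|$ arcs go from $S$ to $V\setminus S$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:exp}
Let $t\ge1$ and $\alpha\ge t+1$. Every graph $G$ on $n\ge2$ vertices with $d(G)\ge4\alpha\log n$ contains an $(\alpha,D)$-expander $(B,V)$ with $|B|=t$ and $D\le2\alpha\log n$.
\end{lemma}

\begin{proof}
Choose a smallest vertex set $W$ with $w:=|W|\ge2$ and $e(W)\ge2\alpha w\log w$. It exists because $V(G)$ satisfies both conditions. Every nonempty $S\subsetneq W$ then has $e(S)\le2\alpha|S|\log|S|$. Hence every nonempty $S\subseteq W$ meets at least
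\[
e(W)-e(W\setminus S)\ge2\alpha|S|\log w
\]
edges of $G[W]$. By Hall's theorem, we can give each vertex of $W$ exactly $\lfloor2\alpha\log w\rfloor$ of its edges in $G[W]$, with no edge given twice. Orient each of these edges away from its owner.

In particular $w>t$. Let $B$ be any $t$ vertices of $W$, let $V=W\setminus B$, and put
\[
D=\lfloor2\alpha\log w\rfloor-t\ge2\alpha\log w-\alpha\ge\alpha .
\]
At each vertex keep exactly $D$ outgoing arcs with heads in $V$. This gives (E1). If $\emptyset\ne S\subseteq V$ and $|S|\le2^{-j}|V|$, then the number of arcs leaving $S$ is at least
\[
D|S|-e(S)\ge\Big(2\alpha\log\frac{w}{|S|}-\alpha\Big)|S|\ge(2j-1)\alpha|S|\ge\alpha j|S|. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} assuming Lemma~\ref{l:link}]
Put $m=\binom t2$, $h=\log\log n\ge1$ and $\alpha=10^4mh$. Then $\alpha\ge t+1$ and $d(G)\ge4\alpha\log n$. Take the expander from Lemma~\ref{l:exp}, and apply Lemma~\ref{l:link} to all $m$ pairs of vertices of $B$. The paths form a rainbow $TK_t$, and each has length at most $8Dh/\alpha\le16h\log n$.
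\end{proof}

\section{Random samples of vertices and colors}\label{s4}
We now prove Lemma~\ref{l:link}, and we keep its notation through Section~\ref{s6}. Let $N=|V|$, and define the integer $J$ by
\begin{equation}\label{e:J}
D/36<2^{-J}N\le D/18 .
\end{equation}
Since $n\ge N\ge D\ge10^4$, we have $2\le J\le\log n$. Applying (E2) to a single vertex with $j=J$ gives $D\ge\alpha J$. For $1\le j<J$, put
\[
r_j=\Big\lceil\frac{2D}{\alpha j}\Big\rceil\le\frac{3D}{\alpha j},
\qquad\text{and let}\qquad
L=2+2\sum_{j=1}^{J-1}r_j .
\]
As $1/j\le\log(1+1/j)$, we have $\sum_{j<J}1/j\le\log J\le h$. Therefore
\begin{equation}\label{e:L}
L\le8Dh/\alpha\qquad\text{and}\qquad 2mL\le D/18 .
\end{equation}

Let $\Omega$ be the disjoint union of $V$ and the set of colors of $G$. Choose $q$ uniformly from $[1/3,2/3]$, and then put each element of $\Omega$ into a random set $A$ independently with probability $q$. We identify a family $\cF\subseteq2^\Omega$ with the event $A\in\cF$.

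For $0\le i\le m$, an \emph{$i$-linkage} is a sequence of paths $P_1,\dots,P_i$ such that $P_p$ joins $x_p$ to $y_p$ and has length at most $L$, the interiors are disjoint subsets of $V$, and no color occurs twice. A path \emph{uses} its colors and its internal vertices, but not its ends. Let $\cL_i$ be the increasing family of sets that contain all elements used by some $i$-linkage. Thus $\cL_0=2^\Omega$, and by~\eqref{e:L} it suffices to show that $\cL_m$ is nonempty.

Fix $1\le i\le m$. For $\ell\ge1$ and $A\subseteq\Omega$, let $U_\ell(A)$ be the set of vertices $v\in V$ that have a \emph{witness}. This is an $(i-1)$-linkage together with a path $P$ from $x_i$ to $v$ of length at most $\ell$, such that
\begin{itemize}
\item all vertices of $P$ other than $x_i$ lie in $V$ and are not on the linkage;
\item no color occurs twice on these $i$ paths;
\item every element used by these $i$ paths belongs to $A$.
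\end{itemize}
We need three properties of these sets.
\begin{itemize}
\item[(U1)] If $\ell\le\ell'$ and $A\subseteq A'$, then $U_\ell(A)\subseteq U_{\ell'}(A')$.
\item[(U2)] Whether $v\in U_\ell(A)$ does not depend on whether $v\in A$.
\item[(U3)] Let $uv$ be an edge of $G[V]$ and let $Z=\{u,v,\gamma(uv)\}$. If $u\in U_\ell(A\setminus Z)$, then $v\in U_{\ell+1}(A\cup Z)$.
\end{itemize}
Property (U1) is immediate, and (U2) holds because a witness for $v$ does not use $v$. In (U3), the witness for $u$ contains neither the vertex $v$ nor the color $\gamma(uv)$, so we may append the edge $uv$ to it. The newly used elements $u$ and $\gamma(uv)$ lie in $Z$.

The two steps of the overview are the following lemmas, which we prove in Sections~\ref{s5} and~\ref{s6}.

\begin{lemma}\label{l:ends}
We have
\begin{itemize}
\item[(i)] $\PP\big[A\in\cL_{i-1}\text{ and }|U_1(A)|<D/18\big]\le21/D$;
\item[(ii)] $\PP\big[|U_{L-1}(A)|\ge N-D/18\text{ and }A\notin\cL_i\big]\le75/D$.
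\end{itemize}
\end{lemma}

\begin{lemma}\label{l:double}
Let $1\le j<J$, $k=2^{-j-1}N$ and $s\in\{k,\,N-2k\}$. For every integer $a\ge1$,
\[
\PP\big[|U_a(A)|\ge s\text{ and }|U_{a+r_j}(A)|<s+k\big]\le\frac{4500}{\alpha j}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:link} assuming Lemmas~\ref{l:ends} and~\ref{l:double}]
Let $s_0<\dots<s_{2J-2}$ be the numbers
\[
2^{-J}N,\ \dots,\ N/4,\ N/2,\ N-N/4,\ \dots,\ N-2^{-J}N .
\]
Each pair $(s_p,s_{p+1})$ has the form $(s,s+k)$ of Lemma~\ref{l:double}, and each $1\le j<J$ arises twice. Put $\ell_0=1$ and $\ell_{p+1}=\ell_p+r_j$ for the corresponding $j$, so that $\ell_{2J-2}=L-1$. Let $\cM_p$ be the event $|U_{\ell_p}(A)|\ge s_p$.

If $A\in\cL_{i-1}\setminus\cL_i$, then some event in the list $\cL_{i-1},\cM_0,\dots,\cM_{2J-2},\cL_i$ holds while the next one fails. By~\eqref{e:J} and the two lemmas,
\[
\PP[\cL_{i-1}\setminus\cL_i]\le\frac{96}{D}+2\sum_{j=1}^{J-1}\frac{4500}{\alpha j}\le\frac{9096\,h}{\alpha}<\frac1m .
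\]
Summing over $i$ gives $\PP[\cL_m]>0$.
\end{proof}

Both lemmas rest on a standard fact about influences. An element $z\in\Omega$ is \emph{pivotal} for $\cF$ at $A$ if exactly one of $A\setminus\{z\}$ and $A\cup\{z\}$ belongs to $\cF$. Given an ordering of $\Omega$, say that $z$ \emph{switches} $\cF$ if it is pivotal for $\cF$ at the set of its predecessors. Let $I_z(\cF)$ be the probability of this in a uniformly random ordering.

Generate the ordering by independent uniform times in $[0,1]$. If $z$ has time $q$, then every other element precedes it independently with probability $q$. Writing $\PP_q$ for the law of a random set of density $q$, we get
\begin{equation}\label{e:russo}
I_z(\cF)=\int_0^1\PP_q[z\text{ is pivotal for }\cF]\,dq\ \ge\ \frac13\,\PP[z\text{ is pivotal for }\cF].
\end{equation}
The identity is Owen's formula for the Shapley value~\cite{Owen}, a relative of the Margulis--Russo formula~\cite{Margulis,Russo}.

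\begin{lemma}\label{l:piv}
Let $\cF\subseteq2^\Omega$.
\begin{itemize}
\item[(i)] If $\cF$ is increasing, then the expected number of pivotal elements at $A$ is at most $3$.
\item[(ii)] Let $Z\subseteq\Omega$ have size $3$, and suppose that there is no set $X$ for which both $X\setminus Z$ and $X\cup Z$ lie in $\cF$. Then $\PP[\cF]\le27\sum_{z\in Z}I_z(\cF)$.
\end{itemize}
\end{lemma}

\begin{proof}
In any ordering, at most one element switches an increasing family. So (i) follows by summing~\eqref{e:russo} over $z$.

For (ii), condition on $q$ and $A\setminus Z$. The eight possible values of $A$ do not all lie in $\cF$. If one of them does, then there are two of them that differ in a single element $z\in Z$, with exactly one in $\cF$. With conditional probability at least $1/9$, the set $A$ is one of these two, and then $z$ is pivotal. Hence $\PP[\cF]\le9\sum_{z\in Z}\PP[z\text{ is pivotal for }\cF]$, and we apply~\eqref{e:russo}.
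\end{proof}

\section{The first and last edges: Concentration}\label{s5}
If $Y$ is binomial with $D$ trials and success probability at least $2/9$, then Chebyshev's inequality gives
\begin{equation}\label{e:cheb}
\PP[Y<D/9]\le\frac{D/4}{(D/9)^2}\le\frac{21}{D}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:ends}]
(i) Let $Y$ count the out-neighbors $v$ of $x_i$ with $\gamma(x_iv)\in A$. Given $q$, it is binomial with parameters $D$ and $q$. If $A\in\cL_{i-1}$, fix an $(i-1)$-linkage whose used elements lie in $A$. By~\eqref{e:L}, it uses at most $2mL\le D/18$ elements. A vertex $v$ counted by $Y$ lies in $U_1(A)$ unless the linkage uses $v$ or $\gamma(x_iv)$, and each used element excludes at most one $v$. So $|U_1(A)|\ge Y-D/18$, and (i) follows from~\eqref{e:cheb}.

(ii) Now let $Y$ count the out-neighbors $u$ of $y_i$ with $u\in A$ and $\gamma(uy_i)\notin A$. Given $q$, it is binomial with parameters $D$ and $q(1-q)\ge2/9$. Suppose that the event in (ii) holds and $Y\ge D/9$. Then at least $D/18$ of these vertices $u$ lie in $U_{L-1}(A)$. For each of them, appending $uy_i$ to a witness for $u$ gives an $i$-linkage whose used elements lie in $A\cup\{\gamma(uy_i)\}$. So at least $D/18$ colors are pivotal for $\cL_i$ at $A$. By Lemma~\ref{l:piv}(i) and Markov's inequality, this has probability at most $54/D$. Adding~\eqref{e:cheb} proves (ii).
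\end{proof}

\section{Doubling: Counting blocked arcs}\label{s6}
In this section we prove Lemma~\ref{l:double}. Write $r=r_j$, and let $\cE$ be the event in the lemma. By (U1),
\begin{equation}\label{e:window}
s\le|U_\ell(A)|<s+k\qquad\text{for all $A\in\cE$ and $a\le\ell\le a+r$.}
\end{equation}

We treat both values of $s$ together. For an arc $f$ with both ends in $V$, name its ends $u_f,v_f$, and for $a\le\ell<a+r$ define a set $S_\ell(A)$, as follows.
\begin{itemize}
\item If $s=k$, then $u_f$ is the tail, $v_f$ is the head, and $S_\ell(A)=U_{\ell+1}(A)$.
\item If $s=N-2k$, then $v_f$ is the tail, $u_f$ is the head, and $S_\ell(A)=V\setminus U_\ell(A)$.
\end{itemize}
Call $f$ \emph{$\ell$-blocked at $A$} if
\[
A\in\cE,\qquad u_f\in U_\ell(A),\qquad v_f\notin U_{\ell+1}(A),
\]
and let $b_\ell(A)$ be the number of such arcs. In both cases, for $A\in\cE$ we have $k\le|S_\ell(A)|\le2k$ by~\eqref{e:window}, and every $\ell$-blocked arc has its tail in $S_\ell(A)$. We bound the number of blocked arcs from below and from above.

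\begin{claim}\label{c:lower}
If $A\in\cE$, then $\sum_{\ell=a}^{a+r-1}b_\ell(A)\ge r\alpha jk/2$.
\end{claim}

\begin{proof}
Since $2k=2^{-j}N$, property (E2) gives at least $\alpha jk$ arcs leaving $S_\ell(A)$. Each of them is $\ell$-blocked unless its tail lies in $U_{\ell+1}(A)\setminus U_\ell(A)$. Summing over $\ell$ and using (E1) and~\eqref{e:window}, we obtain
\[
\sum_{\ell=a}^{a+r-1}b_\ell(A)\ge r\alpha jk-D\,|U_{a+r}(A)\setminus U_a(A)|\ge r\alpha jk-Dk .
\]
The claim follows because $r\alpha j\ge2D$.
\end{proof}

\begin{claim}\label{c:upper}
For each $a\le\ell<a+r$, we have $\EE[b_\ell(A)]\le27(6k+2D)$.
\end{claim}

\begin{proof}
Let $\cF_f$ be the family of sets at which $f$ is $\ell$-blocked, and let $Z_f=\{u_f,v_f,\gamma(f)\}$. By (U3), the sets $X\setminus Z_f$ and $X\cup Z_f$ never both lie in $\cF_f$. So Lemma~\ref{l:piv}(ii) gives
\[
\EE[b_\ell(A)]=\sum_f\PP[\cF_f]\le27\sum_f\sum_{z\in Z_f}I_z(\cF_f).
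\]
It remains to show that, in every ordering of $\Omega$, there are at most $6k+2D$ pairs $(f,z)$ such that $z\in Z_f$ and $z$ switches $\cF_f$. Since $G$ is simple and properly colored,
\begin{equation}\label{e:unique}
\text{a vertex $w$ and an element $z\ne w$ lie together in at most one set $Z_f$.}
\end{equation}

Fix an ordering. By (U1), $\cE$ is the difference of two increasing families, so the initial segments of the ordering that lie in $\cE$ are consecutive. For a pair $(f,z)$ as above, let $X$ be the set of predecessors of $z$ and let $X'=X\cup\{z\}$. As $\cF_f\subseteq\cE$, at least one of $X,X'$ lies in $\cE$.

\medskip\noindent\textbf{Case 1. Exactly one of $X,X'$ lies in $\cE$.} This happens for at most two elements $z$. Fix one, and let $X^*$ be whichever of $X,X'$ lies in $\cE$. Then $f$ is $\ell$-blocked at $X^*$, so its tail is among the at most $2k$ vertices of $S_\ell(X^*)$. By~\eqref{e:unique}, each tail other than $z$ gives at most one arc $f$, and the tail $z$ gives at most $D$. This case contributes at most $2(2k+D)$ pairs.

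\medskip\noindent\textbf{Case 2. Both $X$ and $X'$ lie in $\cE$.} Then adding $z$ makes $u_f$ enter $U_\ell$ or makes $v_f$ enter $U_{\ell+1}$. By (U2), the entering vertex is not $z$, so by~\eqref{e:unique} this vertex and $z$ determine $f$. By (U1) and~\eqref{e:window}, while the initial segment stays in $\cE$, at most $k$ vertices enter $U_\ell$ and at most $k$ enter $U_{\ell+1}$. Each of these entries occurs at a single element $z$. This case contributes at most $2k$ pairs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:double}]
By~\eqref{e:J}, we have $k\ge2^{-J}N>D/36$, and hence $6k+2D\le78k$. Claims~\ref{c:lower} and~\ref{c:upper} give
\[
\PP[\cE]\cdot\frac{r\alpha jk}{2}\le\sum_{\ell=a}^{a+r-1}\EE[b_\ell(A)]\le27\cdot78\,rk .
\]
Thus $\PP[\cE]\le4212/(\alpha j)$, which completes the proof of the lemma and of Theorem~\ref{main}.
\end{proof}

\section{Applications}\label{s7}
\begin{proof}[Proof of Corollary~\ref{c:general}]
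Apply Lemma~\ref{l:exp} with $\alpha=10^4m\log\log n$ and $t=|V(F)|\le2m$. Identify $V(F)$ with $B$, and apply Lemma~\ref{l:link} to the $m$ edges of $F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:group}]
We use the graph from~\cite{ABSZZ,KW}. Take disjoint copies of $X$ and $X\cdot X$, and for $x\in X$ and $s\in S$ join $x$ to $xs$ by an edge of color $s$. The coloring is proper, and the average degree is $2|X||S|/n\ge|S|/K$. Theorem~\ref{main} with $t=3$ gives a rainbow cycle of length at most $48\log n\log\log n$. Its colors, read in order from a vertex of the first part, give the required relation.
\end{proof}

\end{document}
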